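# A Short Proof of the Representation Theorem for Banded Knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hugelmeyer's theorem that partially signed chord diagrams represent all orientable banded knots. We hang the underpasses of a knot diagram at successive depths and straighten each one in a half-space. The proof uses no braid theory, no rewriting of words and no induction.

## 1 Introduction

A signed chord diagram determines a knot: each chord becomes a clasp, and chords which start earlier pass over chords which start later. If some chords are left as bands, the result is a banded knot. The main theorem of Hugelmeyer [2, Theorem 1] says that every orientable banded knot arises in this way. We prove this statement, bands included, as Theorem 1.

Hugelmeyer's proof lines up certain points of the knot, views it from the side, repeats both operations, and then separates and classifies the clasps. A second proof in [2], for knots without bands, rewrites words in a free group. Mostovoy and Polyak [3, Theorem 2] also prove the theorem for knots without bands. They express the knot as the short-circuit closure of a pure braid [4], comb the braid, and remove the generators whose indices have the wrong parities by an induction with several cases.

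Our proof rests on the observation that the underpasses of a diagram do not cross one another, so their depths may be chosen freely. If each hangs below the one before, then at its own depth it can wind only around later parts of the knot. One round of crossing changes removes this winding, and the bands recording these changes are already stacked in the right order. The original bands are straightened by the same motion as the new ones, and all twisting is corrected at the end.

Several ingredients are borrowed. Lining up marked arcs, looking from the side, and correcting a twist with a small chord come from [2]. Our hanging position is in effect the closure of a combed braid, obtained without combing, and the connection between such closures and signed chord diagrams is due to [3]. Overpasses and underpasses are classical [1, Chapter VI].

Section 2 recalls the construction. Section 3 gives two examples of what clasp surgery can do, and Section 4 proves the theorem. No result of [2], [3] or [4] is used.

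## 2 The Construction

We write $S^3=\mathbb R^3\cup\{\infty\}$ and call $z$ the *height*. Knots are oriented and agree with the $x$-axis outside a compact set. Diagrams are seen from above unless we say otherwise, and corners are understood to be rounded.

**Definition 1.** A *banded knot* is a knot $K$ together with finitely many disjoint embedded squares in $\mathbb R^3$, the *bands*. Each band meets $K$ in exactly two opposite sides, its *feet*. The order along $K$ distinguishes a first and a second foot. The *core* of a band is its middle arc from one foot to the other. A band is *orientable* if some orientation of its boundary agrees with that of $K$ on both feet, and a banded knot is orientable if all its bands are.

Banded knots are considered up to ambient isotopy. We will usually describe only the motion of the knot and the cores, and let the bands be carried along. A diagram determines the knot and cores up to isotopy, since one can interpolate linearly between two choices of heights.

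**Definition 2.** View the feet of an orientable band as two parallel, oppositely directed strands. *Clasp surgery* deletes the band and gives these strands one full twist around each other, within a thin neighborhood of the band. The two choices of handedness are the $+1$ and $-1$ surgeries.

**Definition 3.** A *partially signed chord diagram* $D$ is a finite set of points on the $x$-axis, matched in pairs called *chords*, with a sign in $\{-1,0,1\}$ on each chord.

Join the endpoints of each chord by a narrow, flat, semicircular band lying in its own half-plane bounded by the axis. Take these half-planes close to $\{y\ge 0,\ z=0\}$, with higher half-planes for chords which start earlier. The axis with these bands is the banded unknot $B(D)$. The *geometric realization* $\Gamma(D)$ is obtained by performing clasp surgery of the given sign on every band whose sign is nonzero.

This is the construction of [2] with its base point at $\infty$. The half-planes are the disks which fiber the complement of the unknot.

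**Theorem 1** (Hugelmeyer). *For every orientable banded knot $X$ there is a partially signed chord diagram $D$ such that $\Gamma(D)$ is isotopic to $X$.*

The proof is given in Section 4. When $X$ has no bands, no chord of $D$ has sign $0$, so every oriented knot is represented by a signed chord diagram.

## 3 Two Examples of Clasp Surgery

The first example, which is well known, is a crossing change.

**Lemma 1.** *Let $c$ be the segment joining the two strands at a crossing of a knot projection. Then $c$ is the core of an orientable band on which one of the two clasp surgeries changes the crossing.*

*Proof.* A crossing can be read as a half twist about either of the two lines bisecting its angles. In one of these readings the strands are oppositely directed. The half-twisted ribbon between them is then an orientable band with core $c$ and with the strands as its feet. Adding a full twist of the opposite handedness reverses the half twist. ∎

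The second example is the twisting of a band. It allows us to recognize a geometric realization from the cores alone.

**Definition 4.** An orientable banded knot is *descending* if the following conditions hold.

1) The knot projects homeomorphically onto the $x$-axis.
2) The cores project onto semicircles in the half-plane $y\geq 0$.
3) Wherever two cores cross, the one which starts earlier is on top.

The bands may be twisted in any way.

**Lemma 2.** *If $X$ is obtained from a descending banded knot $Y$ by clasp surgery on some of its bands, then $X$ is isotopic to $\Gamma(D)$ for some $D$.*

*Proof.* Let $E$ be the chord diagram formed by the cores of $Y$. Give each chord the sign of the surgery performed on its band, or $0$ if there is none. The knot and cores of $Y$ have the same diagram as those of $B(E)$, so we may assume that they coincide. Two bands with the same core differ by a number of half twists, and this number is even if both are orientable. Thus $Y$ is $B(E)$ with full twists in its bands. It suffices to produce these twists by adding signed chords to $E$.

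Suppose a band $\beta$ needs $m$ full twists of a given handedness. Add $m$ short nested chords around its first foot. Their bands cross only $\beta$, and they pass over it because they start earlier. We can therefore swing them up and over the axis until they lie flat on the side opposite to $\beta$.

Now push the first foot of $\beta$ a short way along $\beta$, drawing the knot out into a hairpin. The new bands become flat rungs across the hairpin, and $\beta$ is attached at its tip.

```
         ║ β                    ║ β
         ║                   ┌──╨──┐
  ───╥───╨───╥───     →      ╞═════╡ new band
     ╚═══════╝            ───┘     └───
      new band
```
*Figure 1: A short band becomes a rung.*

Clasp surgery on a rung gives the hairpin a full twist, whose handedness we choose by the sign of the chord. After these $m$ surgeries, retracting the hairpin transfers the $m$ twists to $\beta$. All of this takes place near one foot of $\beta$, so it can be done for all the bands at once. ∎

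## 4 The Proof of Theorem 1

*Proof.* Let $X$ be an orientable banded knot with underlying knot $K$. We will find a descending banded knot to which Lemma 2 applies. Call the plane $y=0$ the *wall*, and the side $y>0$ its *front*.

**Step 1. Line up the overpasses.**

Take a generic diagram of $K$ and the cores. By turning the end of each core about $K$, arrange that it reaches its second foot from the left of $K$. Pull the first foot along the core, dragging a thin finger of $K$, until the core is short and takes part in no crossing.

Choose disjoint short arcs of $K$, one through the upper point of each crossing and one beginning at the second endpoint of each core. These arcs and the two straight tails of $K$ are the *overpasses*. Number them $o_0,\dots,o_n$ in order along $K$, and let the *underpass* $u_i$ be the arc between $o_{i-1}$ and $o_i$. Every crossing consists of an overpass above an underpass, and every core starts in the interior of an underpass.

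The overpasses, each taken with its core if it has one, project to disjoint embedded arcs. So an isotopy of the plane places them along the $x$-axis, directed to the right, as

$$o_0=(-\infty,1],\qquad o_j=[2j,2j+1]\quad(0<j<n),\qquad o_n=[2n,\infty),$$

with each core a short segment $\{2j\}\times[0,\varepsilon]$. The projection of $u_i$ is now some arc from $(2i-1,0)$ to $(2i,0)$. We may assume that it is transverse to the lines $x=k$ for all integers $k$.

**Step 2. Hang the underpasses.**

We choose new heights over this diagram. Put the overpasses at height $0$, and let $u_i$ descend steadily from height $-i$ to height $-i-\frac12$. Join consecutive arcs by vertical *posts* $P_1,\dots,P_{2n}$, where $P_k$ lies in the wall at $x=k$. The knot then runs through

$$o_0,\ P_1,\ u_1,\ P_2,\ o_1,\ P_3,\ u_2,\ P_4,\ \dots,\ P_{2n},\ o_n .$$

Make each core horizontal, at the height of its first endpoint. If the core runs from $u_i$ to the beginning of $o_j$, then $j\ge i$. So $P_{2j}$ reaches below that height, and the core ends on it.

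The diagram has not changed, as one sees by tilting the posts slightly. Hence we still have $X$, up to isotopy. Our choice of heights has the following consequence.

> $(*)$ The horizontal plane through an interior point of $u_i$ meets $K$ only in that point and in the posts $P_k$ with $k\ge 2i$. All of these posts come after $u_i$ along $K$.

**Step 3. Bring the underpasses to the front.**

Parameterize $u_i$ by height as $(a(z),b(z),z)$. The function $b$ vanishes at the two ends and is positive at the heights of the cores. Choose a smooth function $b_+$ which is positive except at the ends, and which agrees with $b$ at the ends and near the heights of the cores. Deform $b$ linearly to $b_+$.

By $(*)$, the moving arc can hit only the posts $P_k$ with $k\geq 2i$. It passes through $P_k$ once at each of the finitely many heights where $a(z)=k$ and $b(z)<0$. Seen from the front, we have changed exactly those crossings at which $u_i$ went behind a post. At each changed crossing, attach the band given by Lemma 1.

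Doing this for every $i$ gives an orientable banded knot $Y$, and clasp surgery on the new bands recovers $X$. The old and new cores now have the same form. Each is a horizontal segment, perpendicular to the wall, which runs from an underpass in front of the wall to a later post. No two cores have the same height.

**Step 4. Straighten the underpasses.**

The straight segment joining the ends of $u_i$ lies in the wall, with its interior in the strip $2i-1<x<2i$. Move each point of $u_i$ linearly to the point of this segment at the same height.

During this motion, keep each core in its horizontal half-plane $y\geq0$. Take it to be the arc from the moving point to its post along the circle or line which meets the wall at right angles. (This is the geodesic of the hyperbolic half-plane.) The core begins as the given segment and ends as a semicircle.

This motion is an isotopy of $Y$. Indeed, each horizontal plane contains at most one moving point and at most one core. The posts lie in the wall, and the interior of the core stays in front of it. The moving point also stays in front until the last moment, when it lands in a strip containing no post.

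```
    o0         o1         o2
  ──────┐   ┌──────┐   ┌──────
     P1 │   │P2  P3│   │P4
         ╲  │      │   │
       u1 ╲ │      │   │
           ╲│      │   │
                    ╲  │
                  u2 ╲ │
                      ╲│
```
*Figure 2: The straightened knot in the wall, for $n=2$. The cores, not drawn, are horizontal semicircles from an underpass to posts on its right.*

The knot now lies in the wall, and $x$ increases along it except on the posts. Tilt the posts slightly within the wall so that $x$ increases everywhere, and let the horizontal semicircles follow. Seen from above, the knot is the $x$-axis and the cores are semicircles in $y\ge0$.

Every core has its first endpoint on an underpass, and height strictly decreases as we run through $u_1,u_2,\dots,u_n$ in turn. So of any two cores, the one which starts earlier is higher. Thus $Y$ is descending, and Lemma 2 gives a partially signed chord diagram $D$ with $\Gamma(D)$ isotopic to $X$. ∎
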